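\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{property}[theorem]{Property}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\reach}{\rightsquigarrow}
\newcommand{\Ex}{\mathbf{E}}

\begin{document}

\title{A Simpler Proof of the $\tilde O(m^{4/3})$ Bound for Incremental Cycle Detection and Topological Ordering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a directed graph that starts with no edges and receives $m$ edges one by one. The task is to announce the first cycle as soon as it appears, and to keep a topological ordering until then. Bhattacharya and Kulkarni~\cite{BK} solved this problem in $\tilde O(m^{4/3})$ expected total time. Their proof rests on a theorem of Bernstein and Chechik~\cite{BC}, which bounds the number of pairs of nodes that ever have nearly the same ancestors and descendants.

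We give a short, self-contained proof of the $\tilde O(m^{4/3})$ bound. The new step is to count pairs that agree \emph{exactly} on a random sample of the nodes. Inside the sample, these pairs avoid a pattern on four nodes, so a halving argument counts them. Linearity of expectation then extends the count to the whole graph. We also reduce the algorithm to one integer per node, one sorted list, and a two-way search with one stopping rule.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a directed graph whose edge-set starts out empty and grows by one edge at a time. An \emph{incremental} algorithm must say after each insertion whether $G$ has a cycle. While there is none, it must also keep the nodes in a list in which every edge points forward, that is, in a \emph{topological ordering}. Its \emph{total update time} is the time it spends on all $m$ insertions. We give a new proof of the main theorem of Bhattacharya and Kulkarni~\cite{BK}, in the following form.

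\begin{theorem}
\label{th:main}
Incremental cycle detection and topological ordering can be solved by a randomized algorithm that never errs and has expected total update time $O(m^{4/3}\log^{3/2} m)=\tilde O(m^{4/3})$.
\end{theorem}

The algorithm need not know $m$. As in~\cite{BK}, the expectation is over the algorithm's random choices, for an arbitrary fixed sequence of insertions.\footnote{Our list compares two nodes in $O(\log m)$ time. For constant-time comparisons, as in~\cite{BK}, one can keep a copy of the list in the data structure of~\cite{DS}.}

\subsection{Perspective}

Three groups of results form the background to this paper. For the earlier history, see~\cite{HKMST}.

\smallskip\noindent
{\bf Result (1):} Deterministic algorithms achieve total update times $O(m^{3/2})$~\cite{HKMST}, $O(m\cdot\min(m^{1/2},n^{2/3}))$ and $O(n^2\log n)$~\cite{BFGT}, where $n=|V|$.

\smallskip\noindent
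{\bf Result (2):} Bernstein and Chechik~\cite{BC} used random sampling to get $\tilde O(m\sqrt n)$. Bhattacharya and Kulkarni~\cite{BK} added balanced search and reached $\tilde O(m^{4/3})$. Bernstein, Dudeja and Pettie~\cite{BDP} extended the latter bound to strongly connected components.

\smallskip\noindent
{\bf Result (3):} Chen, Kyng, Liu, Meierhans and Probst Gutenberg~\cite{CKLMP} detect the first cycle deterministically in $m^{1+o(1)}$ time. This is faster, but it takes an interior point method and a dynamic data structure for minimum-ratio cycles, and it does not maintain a topological ordering.

\medskip\noindent
{\bf Significance of the new proof.}
The analysis in~\cite{BK} goes through \emph{$\tau$-related} pairs. These are nodes joined by a path whose ancestor sets differ in at most $\tau$ nodes, and likewise for their descendant sets. It shows that the pairs met by the search are $\tau$-related with high probability. It then quotes from~\cite{BC}, without proof, the central fact that only $\tilde O(n\tau)$ pairs are ever $\tau$-related.

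Our proof needs neither step. Both are replaced by Lemmas~\ref{lm:pattern} and~\ref{lm:count}, which involve no approximate agreement and no concentration bound. We assume nothing beyond heaps and balanced search trees. The algorithm also becomes smaller. It keeps no two-parameter partition, induced subgraphs or per-class dummy nodes. The six terminating conditions and two reordering cases of~\cite{BK} become one stopping rule, one cycle test and one move.

\medskip\noindent
{\bf Our Technique.}
Sample each node with probability $p$. The \emph{level} of a node is its number of sampled ancestors minus its number of sampled descendants. In a graph of bounded degree, keeping the list sorted by level costs $\tilde O(pn^2)$ in total. A new edge can then point backward only inside a level. We repair it by moving $t$ descendants of its head past $t$ ancestors of its tail, for a suitable $t$, in $\tilde O(t)$ time. This exhibits $t^2$ newly connected pairs that the sample cannot tell apart. We call such pairs \emph{twins}.

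The key point is that twins are easy to count when both nodes are themselves sampled. Such pairs constrain one another, and there are only $O(\log n)$ of them per sampled node. We define twins so that being twins is independent of whether the two nodes are sampled. Dividing by $p^2$ then shows that there are $\tilde O(n/p)$ twin pairs in expectation. By Cauchy--Schwarz the repairs cost $\tilde O(n/\sqrt p)$, and we take $p=n^{-2/3}$.

Several ingredients are borrowed. Grouping nodes by their sampled ancestors and descendants, the way nodes are moved between groups, the restriction to small degrees, and counting along a final topological ordering come from~\cite{BC}. Ordered two-way search is due to Alpern et al.~\cite{AHRSZ}, and its analysis by newly connected pairs is from~\cite{KB,HKMST}. Combining the sampling with this search is the idea of~\cite{BK}. Passing from a sample to the whole set is the method of Clarkson and Shor~\cite{CS}. Bounds of order $n\log n$ for small forbidden ordered patterns are well known; see~\cite{Tardos,FKMV}. Our contribution is the notion of twins, the pattern they avoid, and the shorter proof that results.

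\section{Our Algorithm: Proof of Theorem~\ref{th:main}}

Section~\ref{sec:prelim} defines levels and counts twins. Section~\ref{sec:algo} describes the algorithm, and Section~\ref{sec:time} adds up its costs. Logarithms are to base $2$.

\subsection{Preliminaries}
\label{sec:prelim}

It suffices to achieve expected time $O(n^{4/3}\log^{3/2}n)$ under the following assumption.

\begin{assumption}
\label{assume}
The graph has $n$ nodes and receives at most $n$ edges, none of them a loop. All in-degrees and out-degrees are at most $2$.
\end{assumption}

To see this, suppose first that we know a bound $M\ge m$. Build an auxiliary graph from a supply of $4M$ isolated nodes. Each input node is represented by a directed path. When the input node first occurs in an edge, its path is created as a single unused node, called its \emph{center}. To insert an input edge $(u,v)$, append an unused node $u'$ to the path of $u$, prepend an unused node $v'$ to the path of $v$, and insert $(u',v')$. This takes three edges and at most four nodes, so Assumption~\ref{assume} holds with $n=4M$.

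Edges enter a path only before its center and leave it only after its center. Hence every input walk lifts to a walk through the corresponding centers. Conversely, contracting the paths turns an auxiliary cycle into a nonempty closed walk of the input. So the two graphs acquire a cycle together, and until then the order of the centers gives a topological ordering of the input. (Input nodes without edges are regarded as coming last.) If $m$ is unknown, we double $M$ whenever it is exceeded and replay the insertions from scratch. The time bounds form a geometric series.

\medskip
We write $x\reach y$ if $G$ has a path, possibly empty, from $x$ to $y$. Then $x$ is an \emph{ancestor} of $y$, and $y$ is a \emph{descendant} of $x$. At the start, the algorithm puts each node in a set $S$ independently with probability $p$. The \emph{level} of a node $x$ in the current graph is
\[
\ell(x)=|\{s\in S: s\reach x\}|-|\{s\in S: x\reach s\}|.
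\]
Let $G_i$ be the graph at time $i$, that is, after $i$ insertions. Let $G_k$ be the last of these graphs that is acyclic.

\begin{definition}
\label{def:twins}
An ordered pair $(x,y)$ of distinct nodes is a \emph{twin pair at time $i\le k$} if, in $G_i$, we have $x\reach y$ and every $s\in S\setminus\{x,y\}$ satisfies
\[
\text{\rm (A)}\quad s\reach y \ \Longrightarrow\ s\reach x,
\qquad\qquad
\text{\rm (D)}\quad x\reach s \ \Longrightarrow\ y\reach s.
\]
Let $T$ be the set of pairs that are twin pairs at some time.
\end{definition}

\begin{lemma}
\label{lm:level}
If $x\reach y$, then $\ell(x)\le\ell(y)$. If in addition $\ell(x)=\ell(y)$, $x\ne y$ and $G$ is acyclic, then $(x,y)\in T$.
\end{lemma}

\begin{proof}
Every sampled ancestor of $x$ is an ancestor of $y$, and every sampled descendant of $y$ is a descendant of $x$. This gives the inequality. If the levels are equal, both inclusions are equalities, which gives (A) and (D).
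\end{proof}

For the next two lemmas, name the nodes $1,\dots,n$ along a topological ordering of $G_k$. At every time $i\le k$, therefore, $x\reach y$ implies $x\le y$. The algorithm does not use these names.

\begin{lemma}
\label{lm:pattern}
There are no nodes $a<b<c<d$ in $S$ such that $(a,d)$, $(a,c)$ and $(b,d)$ all belong to $T$.
\end{lemma}

\begin{proof}
Suppose that these are twin pairs at times $h$, $i$ and $j$, respectively. At time $h$ we have $a\not\reach c$, since otherwise (D) gives $d\reach c$. We also have $b\not\reach d$, since otherwise (A) gives $b\reach a$. Paths never disappear, so $h<i$ and $h<j$, and $a\reach d$ holds at both times $i$ and $j$.

If $i\le j$, then (D) for $(a,c)$ gives $c\reach d$ at time $i$, and so (A) for $(b,d)$ gives $c\reach b$ at time $j$. If $j<i$, then (A) for $(b,d)$ gives $a\reach b$ at time $j$, and so (D) for $(a,c)$ gives $c\reach b$ at time $i$. Both conclusions contradict $b<c$.
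\end{proof}

\begin{lemma}
\label{lm:count}
We have $\Ex|T|\le 2n\log(2n)/p$.
\end{lemma}

\begin{proof}
Let $T_S=T\cap(S\times S)$. Take $(a,d)\in T_S$ and put $\mu=(a+d)/2$. By Lemma~\ref{lm:pattern}, either there is no $(a,c)\in T_S$ with $\mu<c<d$, or there is no $(b,d)\in T_S$ with $a<b<\mu$. Charge $(a,d)$ to $a$ in the first case, and to $d$ otherwise.

If $(a,c)$ and $(a,d)$ are both charged to $a$ and $c<d$, then $c-a\le(d-a)/2$. These differences lie between $1$ and $n$, so a node is charged at most $\log(2n)$ times as a left end. The same holds for right ends. Hence $|T_S|\le 2|S|\log(2n)$ for every $S$.

The event $(x,y)\in T$ depends only on $S\setminus\{x,y\}$, so it is independent of the event $x,y\in S$. Summing over all pairs gives
\[
p^2\cdot\Ex|T|=\Ex|T_S|\le 2pn\log(2n).\qedhere
\]
\end{proof}

\noindent{\bf Remark.}
Although we do not need it, the bound of~\cite{BC} follows. With $p=1/(4\tau)$, a pair that is $\tau$-related at some time $i\le k$ lies in $T$ with probability at least $1/2$. So there are at most $16n\tau\log(2n)$ such pairs.

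\subsection{The algorithm}
\label{sec:algo}

We keep all the nodes in one list, and write $x\prec y$ if $x$ comes before $y$ in it. Until a cycle is reported, the following holds between insertions. It holds initially for any list, because there are no edges and all levels are $0$.

\begin{property}
\label{inv}
The list is a topological ordering of $G$, and the levels are nondecreasing along it.
\end{property}

\noindent{\bf Data Structures.}
The list is stored in a balanced binary tree with subtree sizes. In $O(\log n)$ time we can find the position of a node, delete a node, insert a node at a given position, or find where a given level begins or ends. For each $s\in S$ we also keep two arrays, which mark the descendants and the ancestors of $s$.

\medskip\noindent
{\bf Handling the insertion of an edge $(u,v)$.}
Let $G^-$ be the graph without the new edge and $G^+$ the graph with it. Phase I updates the levels and sorts the list by them. Phase II finds a cycle or makes $(u,v)$ point forward. The algorithm halts once it reports a cycle.

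\subsubsection{Phase I: Sorting by the new levels}

For each $s\in S$, if $u$ is marked as a descendant of $s$ and $v$ is not, we search forward from $v$ through unmarked nodes and mark them. Ancestors of $s$ are updated symmetrically. Each new mark changes one level by $\pm1$. We then sort the list \emph{stably} by the new levels, so that nodes of equal level keep their relative order.

\begin{lemma}
\label{lm:one}
After Phase I, the list is a topological ordering of $G^-$ and is sorted by the levels of $G^+$. Over all insertions, Phase I takes $O(n+n|S|\log n)$ time.
\end{lemma}

\begin{proof}
An edge $(x,y)$ of $G^-$ had $x\prec y$, and its new levels satisfy $\ell(x)\le\ell(y)$ by Lemma~\ref{lm:level}. So a stable sort keeps $x\prec y$.

Marks are never removed, so at most $2n|S|$ are ever set. The searches cost $O(1)$ per mark, plus $O(1+|S|)$ per insertion. It remains to sort in $O(\log n)$ time per node whose level changed. Record the positions of these nodes and delete them. Reinsert those whose level rose, from last to first, each at the front of its new level. Reinsert those whose level fell, from first to last, each at the back of its new level. This is the stable sort. Indeed, among the nodes of a given new level, the old list had those that rose first, then those that stayed, and then those that fell.
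\end{proof}

\subsubsection{Phase II: Detecting a cycle or repairing the ordering}

If now $u\prec v$, then Property~\ref{inv} holds for $G^+$. We set $t=0$ and are done. Otherwise, let
\[
v=x_1\prec x_2\prec\cdots \qquad\text{and}\qquad u=y_1\succ y_2\succ\cdots
\]
be all the descendants of $v$ and all the ancestors of $u$ in $G^-$. When a sequence runs out, a missing $x_i$ counts as lying after the whole list, and a missing $y_i$ as lying before it. We perform three steps.

\begin{enumerate}
\item Generate $(x_1,y_1),(x_2,y_2),\dots$, and stop at the first pair with $y_{t+1}\prec x_{t+1}$. Thus $t\ge1$ and $x_t\preceq y_t$. Put $F=\{x_1,\dots,x_t\}$ and $B=\{y_1,\dots,y_t\}$.
\item If $x_t=y_t$, or if some edge goes from $F$ to $B$, report a cycle.
\item Otherwise, cut the list just after the later of $x_t$ and $y_{t+1}$. Move $y_t,\dots,y_1,x_1,\dots,x_t$ into the cut, in this order.
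\end{enumerate}

\begin{lemma}
\label{lm:correct}
If step 2 reports a cycle, then $G^+$ has one. Otherwise all nodes of $F\cup B$ have the same level, and step 3 establishes Property~\ref{inv} for $G^+$, which is therefore acyclic.
\end{lemma}

\begin{proof}
Either condition in step 2 gives a path from $v$ to $u$, and $(u,v)$ closes it into a cycle.

Suppose neither holds. Then $x_t$ and $y_{t+1}$ both precede each of $x_{t+1}$ and $y_t$. So the cut splits the list into a prefix $L$ and a suffix $R$, where $F$ is exactly the set of descendants of $v$ in $L$, and $B$ is exactly the set of ancestors of $u$ in $R$. The new list consists of the blocks
\[
L\setminus F,\qquad B,\qquad F,\qquad R\setminus B,
\]
each in its old order. No edge of $G^-$ goes from $R$ to $L$. Hence an edge of $G^-$ can now point backward only if it goes from $F$ to $L\setminus F$, from $R\setminus B$ to $B$, or from $F$ to $B$. The descriptions of $F$ and $B$ exclude the first two kinds, and step 2 excludes the third. The new edge goes from $B$ to $F$, so it points forward.

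Finally, before the move the list was sorted by level and had $v\prec u$, while $\ell(u)\le\ell(v)$ by Lemma~\ref{lm:level}. So the whole stretch from $v$ to $u$ has a single level. This stretch contains $F\cup B$, and step 3 only permutes it. Thus the list stays sorted.
\end{proof}

\begin{lemma}
\label{lm:two}
Phase II takes $O((t+1)\log n)$ time.
\end{lemma}

\begin{proof}
To generate the $x_i$, start with $v$ in a heap keyed by position. Repeatedly output the minimum and insert those of its at most two out-neighbors in $G^-$ that have not been seen before. Let $z$ be a descendant of $v$ that has not been output. On a path from $v$ to $z$, the first node not yet output is in the heap, and by Lemma~\ref{lm:one} it is no later than $z$. So the descendants come out in order, in $O(\log n)$ time each. The $y_i$ are generated symmetrically. Step 2 inspects at most $2t$ edges, and step 3 moves $2t$ nodes.
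\end{proof}

\noindent{\bf Total time spent in Phase II.}
Let $t_i$ be the value of $t$ at the $i$th insertion.

\begin{lemma}
\label{lm:squares}
We have $\sum_{i=1}^k t_i^2\le|T|$.
\end{lemma}

\begin{proof}
Consider an insertion $i\le k$ with $t_i>0$, and any of the $t_i^2$ pairs $(y,x)\in B\times F$. In $G_i$ we have $y\reach u\reach v\reach x$, and $\ell(y)=\ell(x)$ by Lemma~\ref{lm:correct}. So $(y,x)\in T$ by Lemma~\ref{lm:level}. In $G_{i-1}$ we have $y\not\reach x$, because $x$ preceded $y$ in the topological ordering of $G_{i-1}$ left by Phase I. Thus $i$ is the first time at which $y\reach x$, and no pair is counted twice.
\end{proof}

\subsection{Bounding the Total Update Time}
\label{sec:time}

Initialization takes $O(n+n|S|)$ time. The insertion that creates a cycle, if there is one, has $t\le n$. For the others, Cauchy--Schwarz, Lemma~\ref{lm:squares} and $k\le n$ give $\sum_{i=1}^k t_i\le\sqrt{n|T|}$. By Lemmas~\ref{lm:one} and~\ref{lm:two}, the total update time is
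\[
O\Big(\big(n+n|S|+\sqrt{n|T|}\,\big)\log n\Big).
\]
We have $\Ex|S|=pn$ and $\Ex\sqrt{|T|}\le\sqrt{\Ex|T|}$. By Lemma~\ref{lm:count}, the expected total update time is therefore
\[
O\Big(\big(n+pn^2+n\sqrt{(\log n)/p}\,\big)\log n\Big).
\]
For $p=n^{-2/3}$ this is $O(n^{4/3}\log^{3/2}n)$. Lemmas~\ref{lm:one} and~\ref{lm:correct} show that the answers are correct for every choice of $S$. Together with the reduction to Assumption~\ref{assume}, this proves Theorem~\ref{th:main}. \qed

\end{document}
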